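\documentclass[11pt]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\e}{\epsilon}
\newcommand{\Hb}{\bar H}
\newcommand{\Ht}{\widetilde H}

\title{Averaging, reduction, and conservation of energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Yang and Khesin that the slow motion of a natural one-frequency system on a circle bundle is described by symplectic reduction of its fibre average. Conservation of energy bounds the error in the fast momentum by the error in the slow variables, and one application of Gronwall's inequality then bounds both. No near-identity transformation and no averaging theorem is used. The magnetic term and the amended potential are read off from one orthogonal decomposition of a covector.
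\end{abstract}

\tableofcontents

\section{Introduction}

When one angle of a mechanical system turns much faster than the other coordinates change, one usually averages over that angle and studies what is left. The fast motion does not disappear without a trace. It produces effective forces, such as the one that holds a vibrating pendulum upright \cite{Kap}, and drifts, such as the one in the Craik--Leibovich model of a fluid under surface waves \cite{CL}.

Yang and Khesin \cite{YK} traced effects of both kinds to the reduction of a cotangent bundle by a circle action. Their main result is the following, which we state precisely as Theorems \ref{thm:red} and \ref{thm:approx} and Corollary \ref{cor:main}.

\begin{theorem}\label{thm:main}
Consider a natural slow-fast system on a principal circle bundle $Q\to B$. Its averaged system is the symplectic reduction of the fibre-averaged Hamiltonian, at a momentum value determined by the fast frequency. This is a natural system on $T^*B$ with an amended potential and a magnetic symplectic form. Where the fast frequency does not vanish, it describes the true slow motion with error $O(\e)$ for $0\le t\le 1/\e$.
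\end{theorem}

The proof in \cite{YK} rests on two outside results. One is the cotangent bundle reduction theorem \cite{MMOPR}. The other is the one-frequency averaging theorem \cite{Arn,AKN}, proved by a canonical transformation that removes the fast angle. The averaging theorem on manifolds \cite{AD} also goes through a homological equation and a near-identity map. For the relation between first-order averaging and reduction in general nearly periodic systems, see \cite{MBB}.

The purpose of this note is to show that Theorem \ref{thm:main} needs none of this. In its setting the oscillating part of the Hamiltonian is $O(\e)$, so it contributes only $O(\e^2)$ to the slow velocities. The one real difficulty is the momentum $\gamma$ conjugate to the fast angle. Its derivative is $O(\e)$, so over time $1/\e$ it could seemingly change by an amount of order one. The usual proofs exclude this by showing that the oscillations of $\dot\gamma$ cancel. We do not estimate $\dot\gamma$ at all. The derivative of the energy with respect to $\gamma$ is the fast frequency, so conservation of energy gives
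\[
\text{error in }\gamma\ \le\ \mathrm{const}\cdot(\text{error in the slow variables}+\e).
\]
Gronwall's inequality does the rest, and on a nontrivial bundle the argument is the same as on a trivial one.

The closest earlier idea is the classical isoenergetic reduction \cite[\S45]{Arn}, in which one solves the energy equation for $\gamma$ and takes the fast angle as the new time. Su \cite{Su} applies it to Hamiltonians of the form considered here, on the way to exponentially small estimates. We keep only an inequality from that procedure and stay in the original time. The reduced system itself is classical: see \cite{Sma} for the amended potential and \cite{Kum} for the magnetic term. We verify it directly, using the splitting of the cotangent bundle by a connection that goes back to Sternberg \cite{Ste} and Weinstein \cite{Wei}.

The same description of the reduced system gives the second result of \cite{YK}, stated precisely as Theorem \ref{thm:ext}.

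\begin{theorem}\label{thm:second}
If $B$ is a connected Lie group $G$ and the system is $G$-invariant, then a further reduction by $G$ turns the averaged system into an Euler equation for a central extension of the Lie algebra of $G$.
\end{theorem}

Section \ref{sec:setting} sets up the equations of motion. Sections \ref{sec:red} and \ref{sec:approx} prove Theorem \ref{thm:main}, and Section \ref{sec:ext} proves Theorem \ref{thm:second}.

The reduction works for a torus of any dimension. The estimate is special to one frequency, since one conserved quantity controls only one momentum. It also uses the smallness of the oscillating part, as assumed in \cite[Theorem 5.4 and Remark 5.7]{YK}. We do not claim a new proof of the general averaging theorem, in which the slow velocities may oscillate at leading order.

\section{Natural systems on circle bundles}\label{sec:setting}

Let $\T=\R/2\pi\mathbb Z$, and let $\pi:Q\to B$ be a principal $\T$-bundle with generator $\xi$. The circle acts on $T^*Q$ by cotangent lifts, with momentum map $J(y)=\langle y,\xi\rangle$. A Hamiltonian on $T^*Q$ is \emph{natural} if it has the form $\frac12(y,y)+U$, where $(\cdot,\cdot)$ is dual to a Riemannian metric and $U$ is a function on $Q$.

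Fix a connection $\alpha$, that is, an invariant 1-form with $\alpha(\xi)=1$, and write $d\alpha=\pi^*F$. A covector that annihilates $\xi$ comes from $B$, so every $y\in T^*Q$ is uniquely
\[
y=\pi^*p+\gamma\,\alpha,\qquad z=(q,p)\in T^*B,\quad \gamma=J(y).
\]
The map $y\mapsto(z,\gamma)$ identifies $T^*Q/\T$ with $T^*B\times\R$. Omitting pull-backs from the notation, the tautological form of $T^*Q$ is $p\,dq+\gamma\alpha$. The motion along the base is made slow by using the form
\begin{equation}\label{eq:form}
\Omega_\e=-d\left(\e^{-1}p\,dq+\gamma\alpha\right).
\end{equation}
It is the pull-back of the canonical form $\Omega_1$ under the rescaling $p\mapsto p/\e$, so it is symplectic and $\T$-invariant. For $Q=\R^\ell\times\T$ and $\alpha=d\phi$ it is the form $\e^{-1}dq\wedge dp+d\phi\wedge d\gamma$ of \cite[Section 5.2]{YK}.

In a local trivialization write $\alpha=d\phi+b_i(q)\,dq^i$ and $F=\frac12F_{ij}\,dq^i\wedge dq^j$, and put $D_i=\partial_{q^i}-b_i\partial_\phi$. For any function $H$, with subscripts on $H$ denoting partial derivatives,
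\[
\Omega_\e=\e^{-1}dq^i\wedge dp_i+\alpha\wedge d\gamma-\gamma F,\qquad
dH=D_iH\,dq^i+H_{p_i}dp_i+H_\phi\,\alpha+H_\gamma\,d\gamma .
\]
Comparing coefficients in Hamilton's equation $\iota_X\Omega_\e=dH$ gives
\begin{equation}\label{eq:ham}
\dot q^i=\e H_{p_i},\qquad
\dot p_i=-\e D_iH+\e^2\gamma F_{ij}H_{p_j},\qquad
\dot\gamma=-H_\phi,\qquad
\alpha(X)=H_\gamma .
\end{equation}
We abbreviate the first two equations to
\[
\dot z=\e V_H .
\]
The velocity $V_H$ is linear in $H$ and smooth in $\e$ down to $\e=0$. If $H$ is invariant, then $V_H$ depends on the point of $T^*Q$ only through $(z,\gamma)$.

\section{Averaging and reduction}\label{sec:red}

\subsection{Averaging}

Let $H$ be any natural Hamiltonian, and let $\Hb$ be its average over the action of $\T$. The coefficients in \eqref{eq:ham} do not depend on $\phi$. Hence averaging the right-hand sides over $\phi$, which is the classical recipe for the \emph{averaged system}, amounts to replacing $H$ by $\Hb$. We call $\Hb_\gamma$ the \emph{fast frequency}.

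An average of positive definite forms is positive definite, so $\Hb=\frac12(y,y)+\bar U$ is again natural. From now on $(\cdot,\cdot)$ denotes this averaged inner product on covectors.

\begin{definition}
The \emph{averaged metric} $\bar g$ is the metric dual to $(\cdot,\cdot)$. It defines the moment of inertia $\I$, the mechanical connection $\mathcal A$, and the quotient metric on $B$:
\[
\I=\bar g(\xi,\xi),\qquad \mathcal A=\bar g(\xi,\cdot)/\I,\qquad (p,p)_B=(\pi^*p,\pi^*p).
\]
\end{definition}

The invariant functions $\I$ and $\bar U$ descend to $B$. The difference of two connections is invariant and annihilates $\xi$, so $\mathcal A=\alpha-\pi^*a$ for a 1-form $a$ on $B$. Put
\[
P=p+\gamma\,a(q),\qquad \sigma=F-\e^{-1}da .
\]

\subsection{Reduction}

\begin{theorem}\label{thm:red}
For any $\e>0$ and $\mu\in\R$, the map $y\mapsto(q,P)$ identifies $J^{-1}(\mu)/\T$ with $T^*B$. The reduced symplectic form and the reduced Hamiltonian are
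\begin{equation}\label{eq:reduced}
\omega_\mu=\e^{-1}dq\wedge dP-\mu\sigma,\qquad
H_\mu=\frac12(P,P)_B+\bar U(q)+\frac{\mu^2}{2\,\I(q)} .
\end{equation}
The averaged system preserves $J$, and on the level $J=\mu$ it projects to the Hamiltonian system \eqref{eq:reduced}. The momentum and the fast frequency are related by $\Hb_\gamma=\mu/\I+(a,P)_B$.
\end{theorem}

\begin{proof}
The first assertion holds because $P$ differs from $p$ by a translation in each cotangent space. We have $y=\pi^*P+\gamma\mathcal A$. Since $\mathcal A$ is metric-dual to $\xi/\I$, it satisfies $(\pi^*P,\mathcal A)=\langle\pi^*P,\xi\rangle/\I=0$ and $(\mathcal A,\mathcal A)=1/\I$. Therefore
\[
\Hb=\frac12(P,P)_B+\frac{\gamma^2}{2\,\I}+\bar U .
\]
This gives $H_\mu$, and differentiation in $\gamma$ at fixed $p$ gives the frequency. Next,
\[
\e^{-1}p\,dq+\gamma\alpha=\e^{-1}P\,dq+\gamma\,(\alpha-\e^{-1}a).
\]
Setting $\gamma=\mu$ and applying $-d$, we see that $\Omega_\e$ restricts on $J^{-1}(\mu)$ to the pull-back of $\omega_\mu$. The form $\omega_\mu$ is nondegenerate because $\sigma$ involves only the $dq^i$.

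Finally, $\dot\gamma=-\Hb_\phi=0$, so the field $X$ of $\Hb$ is tangent to the level. Restrict $\iota_X\Omega_\e=d\Hb$ to that level. As the projection to $T^*B$ is a submersion, this is Hamilton's equation for $(\omega_\mu,H_\mu)$.
\end{proof}

\begin{remark}\label{rem:rescale}
For $\e=1$ the form $\sigma$ is the curvature of $\mathcal A$, and we obtain \cite[Theorem 3.6]{YK}. In general $\sigma$ is the curvature of $\mathcal A_\e=\alpha-\e^{-1}\pi^*a$. The rescaling $p\mapsto p/\e$ sends $\pi^*P+\gamma\mathcal A$ to $\pi^*(P/\e)+\gamma\mathcal A_\e$. It thus turns the averaged system into a natural system for the canonical form, with mechanical connection $\mathcal A_\e$.
\end{remark}

\section{Approximation of the slow motion}\label{sec:approx}

\subsection{The energy estimate}

\begin{definition}
A \emph{natural slow-fast system} is a natural Hamiltonian $H$ on $(T^*Q,\Omega_\e)$ that depends smoothly on a small parameter $\e\ge0$ and is $\T$-invariant at $\e=0$. Thus $H=\Hb+\e\Ht$, with $\Hb$ and $\Ht$ smooth in $\e$.
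\end{definition}

To measure distances, regard $T^*B$ as a closed submanifold of some $\R^N$. For $B=\R^\ell$ take $\R^{2\ell}$ itself. Smooth functions on $T^*B\times\R$ extend to $\R^{N+1}$, so they are Lipschitz on compact sets.

\begin{theorem}\label{thm:approx}
Let $K\subset T^*B\times\R$ be a compact set on which the fast frequency, taken at $\e=0$, has no zeros. There is a constant $C$ with the following property for all sufficiently small $\e>0$. Let $(Z(t),\mu)$ be a solution of the averaged system that stays in $K$ for $0\le t\le1/\e$. Then every solution $y(t)$ for $H$ whose projection $(z(t),\gamma(t))$ starts at $(Z(0),\mu)$ exists on this interval and satisfies
\[
|z(t)-Z(t)|+|\gamma(t)-\mu|<C\e .
\]
\end{theorem}

\begin{proof}
Let $K_\delta$ be the closed $\delta$-neighbourhood of $K$ in $T^*B\times\R$, for the distance in the statement. Both $K_\delta$ and its preimage in $T^*Q$ are compact. Choose $\delta,c,L>0$ such that, over $K_\delta$ and for all small $\e$,
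\[
|\Hb_\gamma|\ge c,\qquad |\Ht|\le L,\qquad |V_{\Ht}|\le L,\qquad
\Hb\text{ and }V_{\Hb}\text{ are $L$-Lipschitz}.
\]
Put $r=|z-Z|$ and $s=|\gamma-\mu|$. As long as $r+s\le\delta$, the point $(z,\gamma)$ and the segment from $(Z,\mu)$ to $(Z,\gamma)$ lie in $K_\delta$, so these bounds apply.

The true motion conserves $\Hb+\e\Ht$ and the averaged motion conserves $\Hb$. Their projections start at the same point, so
\[
|\Hb(z,\gamma)-\Hb(Z,\mu)|=\e\,|\Ht(y(0))-\Ht(y(t))|\le2L\e .
\]
By the mean value theorem in the variable $\gamma$,
\[
c\,s\le|\Hb(Z,\gamma)-\Hb(Z,\mu)|\le|\Hb(Z,\gamma)-\Hb(z,\gamma)|+2L\e\le Lr+2L\e .
\]
With $\kappa=1+2L/c$, this gives
\begin{equation}\label{eq:key}
r+s+\e\le\kappa\,(r+\e).
\end{equation}
Subtracting the equations for the slow variables, we obtain
\[
|\dot z-\dot Z|=\e\,\bigl|V_{\Hb}(z,\gamma)-V_{\Hb}(Z,\mu)+\e V_{\Ht}(y)\bigr|
\le\e L\,(r+s+\e)\le\e\kappa L\,(r+\e).
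\]
Since $r(0)=0$, it follows that $r(t)+\e\le\e+\e\kappa L\int_0^t(r+\e)\,dt'$. Gronwall's inequality yields $r+\e\le\e\,e^{\kappa L\e t}$. By \eqref{eq:key}, $r+s<C\e$ for $t\le1/\e$, where $C=\kappa e^{\kappa L}$.

If $C\e<\delta$, then $r+s$ cannot reach $\delta$ in this time. So $y(t)$ remains in a compact set, and both the solution and the estimate extend to the whole interval.
\end{proof}

\begin{corollary}\label{cor:main}
Under the same assumptions, the projection $(q(t),P(t))$ of the true solution stays within $O(\e)$ of the solution of the reduced system \eqref{eq:reduced} with the same initial point and with $\mu=J(y(0))$, for $0\le t\le1/\e$.
\end{corollary}

\begin{proof}
The map $(q,p,\gamma)\mapsto(q,p+\gamma a(q))$ is Lipschitz on $K_\delta$, uniformly in small $\e$. By Theorem \ref{thm:red} it sends $(Z(t),\mu)$ to the reduced solution.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

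\begin{remark}
Only $\delta$, $c$ and $L$ enter the estimate, and the Lipschitz bounds are used only within $\delta$-balls centred on $K$. On $\R^\ell\times\T$ the set $K$ may therefore be unbounded, provided that on $K_\delta$ the frequency is bounded away from zero, $\Hb$ is $C^2$-bounded, and $\Ht$ is $C^1$-bounded. This covers the $C^3$ assumptions of \cite[Section 5]{YK}.
\end{remark}

\begin{remark}
One can also average the metric on vectors rather than covectors, as in \cite[Definition 3.1]{YK}. In general this gives a different invariant natural Hamiltonian, which still equals $H$ at $\e=0$. Our proofs use no other property of $\Hb$, so they apply unchanged to that Hamiltonian.
\end{remark}

\subsection{Examples}

\begin{example}[(The trivial bundle)]
Let $Q=\R^\ell\times\T$, $\alpha=d\phi$, and
\[
H=\frac12|p|^2+\gamma\,(a_0+\e a_1)\cdot p+\frac12(h_0+\e h_1)\gamma^2+U_0+\e U_1,
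\]
where $a_0,h_0,U_0$ depend only on $q$, and $a_1,h_1,U_1$ have zero mean in $\phi$. Then
\[
\Hb=\frac12|p+\gamma a_0|^2+\frac12\left(h_0-|a_0|^2\right)\gamma^2+U_0 .
\]
Thus $a=a_0\cdot dq$ and $1/\I=h_0-|a_0|^2$. The fast frequency is $a_0\cdot p+h_0\gamma$, and $\e\,\omega_\mu=dq\wedge dP+\mu\,da$. In this case Theorem \ref{thm:approx} is \cite[Theorem 5.4]{YK}, and Corollary \ref{cor:main} is \cite[Corollary 5.6]{YK}.
\end{example}

\begin{example}[(A vanishing frequency)]
The condition on the frequency is implicit in \cite[Theorem 5.4]{YK}: the angle is declared to be fast, and the proof invokes a theorem that assumes the condition. It cannot be dropped, even when $\mu\ne0$. Take
\[
H=\tfrac12p^2+\gamma p+\gamma^2+\e\cos\phi,\qquad p(0)=-2,\quad\gamma(0)=1,\quad\phi(0)=\pi/2 .
\]
Then $p$ is constant. In the variables $w=(\gamma-1)/\sqrt\e$ and $\tau=\sqrt\e\,t$ we get $d\phi/d\tau=2w$ and $dw/d\tau=\sin\phi$. This system does not contain $\e$, and its solution $w$ is not constant. Hence $\gamma$ changes by an amount of order $\sqrt\e$ in a time of order $1/\sqrt\e$.
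\end{example}

\section{Central extensions}\label{sec:ext}

Let $B=G$ be a connected Lie group with Lie algebra $\mathfrak g$. By Remark \ref{rem:rescale} we may work with the canonical form and take $\alpha=\mathcal A$, so that $d\mathcal A=\pi^*\sigma$. The system is \emph{$G$-invariant} if every left translation is covered by a bundle automorphism preserving $H$. Such automorphisms preserve $\Hb$ and $\mathcal A$. Hence $\sigma$ and $H_\mu$ are left-invariant, and Theorem \ref{thm:second} follows from part (i) below.

For $u\in\mathfrak g$, let $\hat u$ be the horizontal lift to $Q$ of the left-invariant field $u$.

\begin{theorem}\label{thm:ext}
Suppose that $\sigma$ is left-invariant.

{\rm(i)} The fields $\hat u$ and $\xi$ span a central extension $\widehat{\mathfrak g}$ of $\mathfrak g$, with
\[
[\hat u,\hat v]=\widehat{[u,v]}-\sigma(u,v)\,\xi .
\]
If $H_\mu$ is left-invariant, then the quotient of the reduced system by $G$ is the Euler equation with Hamiltonian $\frac12(\nu,\nu)_B$, $\nu\in\mathfrak g^*$, on the hyperplane of $\widehat{\mathfrak g}^*$ where $\xi$ takes the value $\mu$.

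{\rm(ii)} Suppose that every left translation is covered by an automorphism of $(Q,\mathcal A)$, which is automatic if $G$ is simply connected. Then a choice of a point $x_0$ over the identity makes $Q$ a central extension of $G$ by $\T$, with Lie algebra $\widehat{\mathfrak g}$.
\end{theorem}

\begin{proof}
(i) The bracket $[\hat u,\hat v]$ projects to $[u,v]$, and $\mathcal A([\hat u,\hat v])=-d\mathcal A(\hat u,\hat v)=-\sigma(u,v)$ is constant. Horizontal lifts are invariant, so $\xi$ is central.

For vector fields $W$ on $Q$, the functions $m_W(y)=\langle y,W\rangle$ satisfy $\{m_W,m_{W'}\}=-m_{[W,W']}$. Hence $m:T^*Q\to\widehat{\mathfrak g}^*$ is a $\T$-invariant Poisson map for the minus Lie--Poisson bracket. Its components are $m_\xi=J$ and $m_{\hat u}=\langle P,u\rangle$. The Poisson map that it induces on $J^{-1}(\mu)/\T=T^*G$ is therefore the left translation of $P$ to $\nu\in\mathfrak g^*$, which is the quotient by $G$. An invariant $H_\mu$ equals $\frac12(\nu,\nu)_B$ plus a constant, and the claim follows.

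(ii) We follow Kostant's construction \cite{Kos}; compare \cite[Section 4.4]{PS}. If $G$ is simply connected, a loop and its left translate have the same holonomy, by Stokes' formula. So any equivariant map from the fibre over the identity to the fibre over $g$ extends, by parallel transport, to an automorphism covering the translation by $g$.

Let $\Gamma$ be the group of automorphisms of $(Q,\mathcal A)$ that cover left translations. Its elements commute with rotations and parallel transport, so each is determined by its value at one point. By the hypothesis, $\Gamma$ is also transitive on $Q$. Thus $\Phi\mapsto\Phi(x_0)$ identifies $\Gamma$ with $Q$, and the kernel of $\Gamma\to G$ is the central subgroup $\T$.

The elements of $\Gamma$ preserve the fields in $\widehat{\mathfrak g}$, which are complete and span the tangent spaces of $Q$. Locally one can write $x'=\Psi(x_0)$, where $\Psi$ is a composition of their flows depending smoothly on $x'$. Then $x\cdot x'=\Psi(x)$. So the multiplication is smooth, and $\widehat{\mathfrak g}$ is the algebra of left-invariant fields.
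\end{proof}

\begin{remark}
Replacing $\xi$ by $-\xi$ changes the cocycle to $+\sigma$, the sign used in \cite{YK}. Some lifting hypothesis is needed in (ii): a nontrivial circle bundle over the 2-torus has a nonabelian fundamental group, so it is not a Lie group. In the proof of \cite[Theorem 4.3]{YK} such a hypothesis enters as the assumption that loops in $G$ bound surfaces.
\end{remark}

\end{document}
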